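\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{code}{\begin{tabbing}\qquad\=\quad\ \=\quad\ \=\quad\ \=\quad\ \=\kill}{\end{tabbing}}

\title{Concurrent Connected Components with Bounded Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that finds the connected components of an $n$-vertex, $m$-edge graph in $O(\lg d+\log_S n+\lg\log_{M/n}n)$ steps of the MPC model.\footnote{Here $\lg$ is the logarithm to base two.} Here $d$ is the largest diameter of a component, $S\ge\lg^3 n$ bounds the memory and the communication of each process, and the total memory $M$ may be as small as $O(m+n)$. Previous diameter-dependent algorithms pay the product of $\lg d$ and $\log_S n$; ours pays the sum. If $S\le n^{1/\lg\lg n}$ the bound is $O(\lg d+\log_S n)$. This is optimal: unconditionally if $d\le n^{O(1/\lg S)}$, and under the one-versus-two-cycles conjecture otherwise. In particular, with polylogarithmic memory per process the problem takes $\Theta(\lg n/\lg\lg n)$ steps on graphs of diameter up to $n^{1/\lg\lg n}$, the same as broadcasting one word.
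\end{abstract}

\section{Introduction}

Finding the connected components of an undirected graph is a standard test of any model of concurrent computation. On a PRAM (parallel random-access machine), $O(\lg n)$ steps suffice for a graph of $n$ vertices and $m$ edges, even if no two processes may use the same memory cell at once \cite{CHL,HZ}. Large graphs in applications tend to have small diameter, and one would like to exploit this. Liu and Tarjan \cite{LT} showed that in a version of the MPC (massively parallel computing) model the problem requires $\Omega(\lg d)$ steps, where $d$ is the largest diameter of a component. They singled out an $O(\lg d)$ bound as a goal beyond the $O(\lg n)$ bound of their own algorithms. As they point out, their model does not charge for contention: a process can exchange messages with any number of others in one step.

In the standard MPC model a process can store, send, and receive only $O(S)$ words per step. Sorting, or merely broadcasting one word, then takes $\Theta(\log_S n)$ steps. Improving on Andoni et al.\ \cite{ASSWZ}, Behnezhad et al.\ \cite{BDELM} found the components in $O(\lg d+\lg\lg n)$ iterations, each consisting of a few sorts. If $S$ is a fixed power of $n$, this nearly meets the lower bound. For smaller $S$ the number of steps is $O((\lg d+\lg\lg n)\log_S n)$, which for polylogarithmic $S$ is no better than the PRAM bound. There are thus two obstacles, distance and contention, and these algorithms pay their product.

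We show that it suffices to pay their sum. For any $S\ge\lg^3 n$ and any total memory $M=\Omega(m+n)$, our algorithm takes
\[
O(\lg d+\log_S n+\lg\log_{M/n}n)
\]
steps with high probability. The last term is dominated by the second if $S\le n^{1/\lg\lg n}$, so for all such $S$ the bound matches the known lower bounds, using only linear total memory. For $S=n^{1/\lg\lg n}$ we obtain $O(\lg d+\lg\lg n)$ steps, a bound that previously needed polynomial memory per process. For $S=\lg^3 n$ we obtain $O(\lg d+\lg n/\lg\lg n)$ steps. We know of no earlier $o(\lg n)$ bound for this case, even for graphs of polylogarithmic diameter.

The difficulty is that contraction creates nodes of large degree, and a node of degree $D$ needs about $\log_S D$ steps to do anything that involves all its edges. We cannot wait for such nodes each time we halve a distance, so we let nodes run at different speeds. Each edge has a \emph{level}, which advances like a clock until it reaches the \emph{rank} of one of its nodes. A node of large degree is slow. But when degrees are large, random sampling lets us assign ranks so far ahead of the levels that no edge ever waits for a slow node. Edges wait only at nodes of small degree, where shortcutting is fast. One potential function measures both kinds of progress.

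We describe the model, the lower bounds, and two tools in \S\ref{framework}. We present the algorithm in \S\ref{algorithm} and bound its steps and memory in \S\ref{efficiency}. We compare it with earlier work in \S\ref{related}, and in \S\ref{remarks} we say what remains open.

\section{Algorithmic Framework}\label{framework}

The input is an undirected graph with vertices $1,\dots,n$ and $m$ edges, none parallel. Each vertex is to receive a label, which must be a vertex of its component and must be the same throughout the component. We assume that $d\ge2$ and that $n$ is sufficiently large.

We use the MPC model \cite{BKS,KSV}. There are $M/S$ processes, each with $O(S)$ words of $O(\lg n)$ bits. The edges are initially distributed among them arbitrarily. In one step each process does local computation and sends messages to processes of its choice. No process may send or receive more than $O(S)$ words in a step. For the algorithm we assume $\lg^3n\le S\le n$ and $m+2n\le M\le n^3$. \emph{With high probability} means with probability at least $1-n^{-c}$, for any desired constant $c$.

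Contention imposes a lower bound even if the diameter is constant. The proof is a standard influence argument; see \cite{CDR,RVW} for more general ones.

\begin{theorem}\label{lower}
Let $2\le S\le\sqrt n$. Any algorithm that is correct with probability at least $2/3$ on graphs with $d\le3$ takes $\Omega(\log_S n)$ steps.
\end{theorem}
\begin{proof}
Divide the vertices into two stars of nearly equal size. Form one input by adding an edge between two leaves of the same star, and another by adding an edge between the centers. Run the algorithm on both with the same random bits. With probability at least $1/3$ both runs are correct, and then at least $\lfloor n/2\rfloor$ labels differ. Initially only one process has different states in the two runs. Another process can join it only by receiving, in one of the runs, a message from a process whose states already differ. Thus the number of such processes grows by a factor $O(S)$ per step. Each holds $O(S)$ labels at the end.
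\end{proof}

The lower bound for distance is unconditional in the model of Liu and Tarjan, where a process can address only processes it has heard of. In our model it is conditional. The \emph{one-versus-two-cycles conjecture} states that if $S=n^\delta$ for a constant $\delta<1$, and there are polynomially many processes, then distinguishing one cycle of $n$ vertices from two of $n/2$ takes $\Omega(\lg n)$ steps. It implies that finding components with high probability takes $\Omega(\lg d)$ steps \cite{BDELM,CC}. This bound carries over to smaller $S$, since one large process can simulate many small ones.

We need two tools. The first lets us use \emph{virtual processes} with arbitrary $O(\lg n)$-bit names. A virtual process costs nothing unless it holds data. Let $\kappa=\lfloor S/\lg n\rfloor$.

\begin{lemma}\label{virtual}
Suppose that in each step of a polynomial-length computation, each virtual process stores, sends, and receives $O(\kappa)$ words, and the total is $O(M)$ words. After $O(\log_S n)$ steps of preparation, with high probability we can simulate the computation step for step.
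\end{lemma}
\begin{proof}
Broadcast a $\Theta(\lg n)$-wise independent hash function, and use it to assign virtual processes to real ones. The load of a real process in a given step has expectation $O(S)$ and is a sum of terms of size $O(S/\lg n)$. It is $O(S)$ with high probability, because Chernoff bounds with failure probability $n^{-O(1)}$ hold under $\Theta(\lg n)$-wise independence \cite{SSS}.
\end{proof}

The second tool sorts small groups faster than large ones. It uses Goodrich's result \cite{Goodrich} that $\lceil D/\kappa\rceil$ processes with $O(\kappa)$ words each can deterministically sort $D$ records in $O(1+\log_\kappa D)$ steps.

\begin{lemma}\label{group}
Suppose each of $O(M)$ constant-size records has a key, and $R\le n^{O(1)}$ is a known bound on the number of records with any one key. With high probability, in $O(1+\log_S R)$ steps and memory linear in the number of records, we can sort the records of each key on any field, number them, and do prefix computations on them.
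\end{lemma}
\begin{proof}
Associate with each key a complete $\kappa$-ary tree of virtual processes with at least $R$ leaves and depth $O(1+\log_\kappa R)$. Send each record to a random leaf of its tree. With high probability no leaf receives more than $O(\lg n)$ records. Pass counts up the tree. A tree node that hears from only one child forwards the message, including the name of its originator, and stores nothing. This keeps the memory linear. Pass offsets and the total down through the stored nodes, which numbers the records consecutively. Now pack the records of each key onto consecutively named virtual processes, $\kappa$ to a process. Sort them with Goodrich's algorithm, and do prefix computations with a $\kappa$-ary tree. Since $\kappa\ge\sqrt S$, the step bound follows.
\end{proof}

Lemma~\ref{group} needs $R$ in advance: a bound that is too small would overload a process. Our algorithm must therefore always know how large its nodes can be.

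\section{The Algorithm}\label{algorithm}

We describe the algorithm as a sequence of \emph{rounds}. In \S\ref{implementation} we implement each round in $O(1)$ steps. The parameters are
\[
h=600,\quad \epsilon=\frac1{14h},\quad s=S^2,\quad b=s^{13h},\quad \gamma=b^3,\quad p_j=4^j,\quad R_j=\gamma^{8p_j}.
\]
Since $\gamma$ is a fixed power of $S$, we have $\log_S R_j=\Theta(p_j)$. The graph given to the algorithm may have loops and parallel edges. Until \S\ref{reduce} we assume that its number of vertices, $n_0\le n$, satisfies
\begin{equation}\label{slack}
M/(2n_0)\ge\lg^{5/\epsilon}n .
\end{equation}
For integers $\mu$ we define
\[
z(\mu)=\min\{s,(M/\nu(\mu))^\epsilon\},\qquad
\nu(\mu)=2n_0\ \ (\mu\le0),\qquad
\nu(\mu+1)=\nu(\mu)/z(\mu)\ \ (\mu\ge0).
\]
Then $\lg^5n\le z(\mu)\le z(\mu+1)\le z(\mu)^{1+\epsilon}$. We shall see that $\nu(\mu)$ bounds the number of nodes of rank at least $\mu$. Finally, let $Y_0(\mu)=\lceil z(\mu)^{12}\rceil$, and let $Y_j(\mu)=s^{12p_j}$ for $j\ge1$.

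The algorithm maintains a multigraph whose vertices we call \emph{nodes}. Each edge has two \emph{ends}, each attached to a node. A node may also hold \emph{notes}, which are messages waiting to be read. Ends and notes are \emph{items}. Each edge and note has an integer \emph{level}, and an end has the level of its edge. Most new items are created as \emph{children} of existing ends. A child is attached to the same node as its parent. Items can be \emph{marked}, and a child of a marked end is marked when it is created.

Each node has an integer \emph{rank}, which never changes, and a \emph{class} $j\ge0$. A node of class $j$ \emph{starts a job} in each round $t$ divisible by $p_j$, and \emph{finishes} the job in round $t+p_j-1$. Its class changes only when it finishes a job. Observe that when a node starts a job, so does every node of the same or smaller class. A node that has finished a job of class $0$ is \emph{light}. From then on it does a complete job in every round.

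Let $J$ be the least class such that $R_J\ge2m$. Initially each vertex is a node of class $J$ and rank $0$, and each edge has level $-2p_J$. The algorithm, with a parameter $T\ge p_J$, is the following:
\begin{code}
\>\textbf{for} $t=0$ \textbf{to} $T-1$ \textbf{do} \{\emph{plan}; \emph{reattach}; \emph{split}; \emph{shortcut}; \emph{raise}\};\ \emph{label}
\end{code}

A job begins by making a plan, which it carries out only when it finishes. In each round every node has a new random \emph{priority} in $[0,1]$. When we consider an edge at a node $v$, its \emph{far end} is the end not at $v$, and its \emph{far node} is the node holding that end.
\begin{code}
\>\emph{plan}:\\
\>\>delete every loop at a starting node\\
\>\>\textbf{for} each pair of nodes, at least one of them starting, \textbf{do}\\
\>\>\>delete all edges joining them but one of highest level (break ties by edge name)\\
\>\>\textbf{for} each starting node $v$, of class $j$, \textbf{do}\\
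\>\>\>read and delete the notes at $v$\\
\>\>\>let $e_1,\dots,e_k$ be the edges at $v$ whose far nodes have class greater than $j$,\\
\>\>\>\>and $f_1,\dots,f_r$ the other edges at $v$, each in non-increasing order by level\\
\>\>\>$y=Y_j(v.\mathit{rank})$\\
\>\>\>\textbf{if} $r>y$ \textbf{then}\\
\>\>\>\>$\lambda=f_y.\mathit{level}$\\
\>\>\>\>let $w$ have the smallest priority among the far nodes of $f_1,\dots,f_y$\\
\>\>\>\>choose the name $(w,t,j,\lambda)$ as the \emph{home} of the job\\
\>\>\>\>mark the ends at $v$ of $f_{y+1},\dots,f_r$
\end{code}
We call $e_1,\dots,e_k$ the \emph{slow edges} of the job, and we call the far nodes of $f_1,\dots,f_y$ its \emph{candidates}. Different jobs may choose the same home. This is how nodes merge.

A finishing node reduces its degree in two ways. It replaces the star formed by its slow edges by a $b$-ary tree on their far nodes, keeping only $e_1$. Then it hands its marked items to the home.
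\begin{code}
\>\emph{reattach}:\\
\>\>\textbf{for} each finishing node $v$, with slow edges $e_1,\dots,e_k$, \textbf{do}\\
\>\>\>\textbf{for} $i=2$ \textbf{to} $k$ \textbf{do}\\
\>\>\>\>replace the end of $e_i$ at $v$ by a new child of the far end of $e_{\lceil(i-1)/b\rceil}$\\[6pt]
\>\emph{split}:\\
\>\>\textbf{for} each finishing node $v$, of class $j$, \textbf{do}\\
\>\>\>\textbf{if} the job has a home $u=(w,t_0,j,\lambda)$ \textbf{then}\\
\>\>\>\>create node $u$, with class $j+1$ and rank $\lambda+10p_j$, unless it exists\\
\>\>\>\>move the marked items of $v$ to $u$ and unmark them\\
\>\>\>\>add an edge $\{v,u\}$, called a \emph{link}, of level $\lambda+p_j-1$\\
\>\>\>$v.\mathit{class}=\max\{j-1,0\}$
\end{code}
Only light nodes take part in shortcutting. The first loop below ranges over the walks that exist before the loop begins.
\begin{code}
\>\emph{shortcut}:\\
\>\>\textbf{for} each walk of $2$ to $h$ edges whose interior nodes are all light \textbf{do}\\
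\>\>\>add an edge whose ends are children of the first and last ends of the walk,\\
\>\>\>\>and whose level is the minimum level on the walk\\
\>\>\textbf{for} each end at a light node $v$ \textbf{do}\\
\>\>\>let $v$ \emph{post} a note of the same level, as a child of the opposite end\\[6pt]
\>\emph{raise}:\\
\>\>\textbf{for} each edge or note \textbf{do}\\
\>\>\>\textbf{if} its level is less than the rank of each node it touches \textbf{then} add $1$ to its level
\end{code}

The labels come from the \emph{history}, an acyclic digraph on the finished jobs. It has an arc from each job to the next job of the same node, and an arc from each job with a home to the first job of that home. It also has an arc for each note that is read, from the job that the posting node had just finished to the job that reads the note.
\begin{code}
\>\emph{label}:\\
\>\>\textbf{for} each job \textbf{do} let its \emph{value} be the smallest vertex whose first job can reach it\\
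\>\>\textbf{for} each vertex $x$ \textbf{do} label $x$ with the smallest value reachable from its first job
\end{code}

We now establish the invariants of the algorithm. The first shows that \emph{reattach} is well defined.

\begin{lemma}\label{stable}
Let $e$ be a slow edge of a job of $v$. From the time the job is planned until its \emph{reattach}, neither node of $e$ starts another job, $e$ is not deleted, and neither end of $e$ moves. The far end does not move in that \emph{reattach} either. The end of $e$ at $v$ acquires no children.
\end{lemma}
\begin{proof}
Let the job have class $j$ and start in round $t$, and let $w$ be the far node of $e$. The jobs of $w$ have length a multiple of $p_j$. Hence $w$ starts no job in rounds $t+1,\dots,t+p_j-1$ and finishes none before round $t+p_j-1$. An edge is deleted only when one of its nodes starts a job, and an end moves only when its node finishes one. This gives the first statement.

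If $e$ were slow in the current job of $w$, then by the first statement its other end would be at a node of class greater than that of $w$. But that end is at $v$. So $e$ is not slow for $w$, and $w$ does not reattach it. An end acquires children only if the node at the opposite end is light or has the edge as a slow edge. Neither holds for $w$.
\end{proof}

The next lemma says that only light nodes can hold back a level.

\begin{lemma}\label{levels}
\emph{(i)} When a child is created, its level is at most that of its parent.
\emph{(ii)} In a \emph{split}, each item moved has level at most that of the corresponding link.
\emph{(iii)} The level of an item never exceeds the rank of its node. Just before a \emph{raise} it is strictly less than this rank unless the node is light.
\end{lemma}
\begin{proof}
We use induction on time. Part (i) is immediate for \emph{shortcut}. For \emph{reattach} we need the slow edges to be still in order. In a job of class $0$ no level has changed since the plan. In a job of higher class, both nodes of each slow edge have been non-light throughout. By (iii) every slow edge has been raised in every round, so the order is unchanged.

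Consider a job of class $j$ that starts in round $t_0$ and chooses a home with parameter $\lambda$. The ends it marks have level at most $\lambda$. By (i), just before the \emph{raise} of round $t$ the marked items have level at most $\lambda+t-t_0$. This gives (ii).

The same bound $\lambda+t-t_0$ holds for all items at the home in later rounds. Indeed, children obey (i), and a link made later by the home has level at most that of one of its edges at the start of the job plus the number of raises since then. The home starts its first job by round $t_0+p_{j+1}$. It is light from the \emph{split} of round $t_0+p_{j+1}+(p_{j+1}+p_j+\dots+p_1)<t_0+10p_j$ at the latest. Until then its levels are less than its rank $\lambda+10p_j$. Similarly, an initial node has levels at most $-2p_J+t$ in round $t$, and is light from round $p_J+\dots+p_1<2p_J$. At a light node, a new child or link has level at most that of an existing end, and \emph{raise} never takes a level above the rank. This gives (iii).
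\end{proof}

The following lemma supplies the bounds that Lemma~\ref{group} needs.

\begin{lemma}\label{sizes}
A node starting a job of class $j$ has at most $R_j$ items. Just before a \emph{shortcut}, a light node of rank $\mu$ has at most $Y_0(\mu)+2$ ends and no notes.
\end{lemma}
\begin{proof}
A light node starts and finishes a job in the same round. In between it acquires no children, since \emph{reattach} creates children only at nodes of positive class. It reads its notes and keeps at most $Y_0(\mu)$ of the $f_i$, the edge $e_1$, and a link. This proves the second statement.

In one round an end acquires at most $b$ children in \emph{reattach}. The two loops of \emph{shortcut} then multiply the number of its descendants, itself included, by at most $(s^{12}+2)^h$ and by at most $2$. Thus a set of items, together with the descendants it acquires, grows by a factor of at most $(b+1)b\le\gamma$ per round.

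We prove the first statement by induction on time. It holds initially by the choice of $J$. Suppose $v$ starts a job of class $j$ in round $t_0$. By Lemma~\ref{stable}, its items at the start of its next job descend from at most $s^{12p_j}+2\le\gamma^{p_j}$ ends: the unmarked ends of the $f_i$, the end of $e_1$, and the end of the link. Their number is at most $\gamma^{2p_j}\le R_{\max\{j-1,0\}}$.

Now consider a home $(w,t_0,j,\lambda)$. Node $w$ has class at most $j$ in round $t_0$, so it also starts a job then, and it has at most $R_j$ ends. Hence at most $R_j$ jobs choose this home. Each contributes the descendants of at most $R_j$ marked ends and of one link end. The home starts its first job by round $t_0+4p_j$. At that time it has at most $R_j(R_j+1)\gamma^{4p_j}\le\gamma^{21p_j}\le R_{j+1}$ items.
\end{proof}

We end the section by showing that the output can be checked.

\begin{lemma}\label{sound}
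Each vertex is labeled with a vertex of its component. Hence the labeling is correct if the two ends of each input edge have the same label. It is also correct if, for any two vertices in the same component, some job is reachable from the first jobs of both.
\end{lemma}
\begin{proof}
Assign each initial node to its component, and assign a home $(w,t,j,\lambda)$ to the component of $w$. By induction, every edge joins nodes assigned to the same component, and items move only between such nodes. Thus every arc of the history stays within a component, which gives the first two statements. Under the last hypothesis each vertex is labeled with the smallest vertex of its component.
\end{proof}

\section{Efficiency}\label{efficiency}

Throughout this section $T=O(\lg n)$. Let $L$ be the least integer such that $\nu(L)<1$. Each increase of $\mu\ge0$ by one either raises $M/\nu(\mu)$ to the power $1+\epsilon$ or divides $\nu(\mu)$ by $s$. Therefore
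\begin{equation}\label{Lbound}
L+p_J=O(\log_S n+\lg\log_{M/n_0}n).
\end{equation}
Here and below we read each term in such a bound as at least $1$.

\subsection{Ranks and Memory}

\begin{lemma}\label{ranks}
With high probability, for every $\mu$ at most $\nu(\mu)$ nodes of rank at least $\mu$ are ever created. In particular, all ranks and levels are less than $L$.
\end{lemma}
\begin{proof}
Suppose the bounds hold at the start of round $t$. Fix $j$ and $\lambda$, let $y=Y_j(\lambda)$, and consider the jobs that choose homes of the form $(w,t,j,\lambda)$. By Lemma~\ref{levels}, the node of such a job has rank at least $\lambda$, as do all its candidates. The candidates are distinct because parallel edges have been deleted, and there are at least $y$ of them because $Y_j$ is non-decreasing. So if there is any such job, $\nu(\lambda)\ge y$.

The candidates do not depend on the priorities of round $t$. Let $q=(c\lg n)/y$ for a large constant $c$. By Chernoff bounds, with high probability each of these jobs has a candidate of priority at most $q$, and at most $2q\nu(\lambda)$ nodes of rank at least $\lambda$ have priority at most $q$. So at most $2q\nu(\lambda)$ homes are chosen with these $t$, $j$, and $\lambda$.

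If $j\ge1$ then $\nu(\lambda)\le s^{10p_j}\nu(\lambda+10p_j)$ and $y=s^{12p_j}$. If $j=0$ then $\nu(\lambda)\le z(\lambda)^{10(1+\epsilon)^{10}}\nu(\lambda+10)\le z(\lambda)^{11}\nu(\lambda+10)$ and $y\ge z(\lambda)^{12}$. In both cases the number of homes is at most
\[
2c\,\nu(\lambda+10p_j)/\lg^4n ,
\]
and their rank is $\lambda+10p_j$.

All levels lie between $-2p_J$ and $T$, and a job can finish only if $p_j\le T$. So there are $O(\lg^3n)$ relevant triples $(t,j,\lambda)$. Summing over them, the number of homes of rank at least $\mu$ is $O(\nu(\mu)/\lg n)\le\nu(\mu)/2$. The initial nodes add $n_0=\nu(\mu)/2$ if $\mu\le0$, and nothing otherwise. The lemma follows by induction on $t$.
\end{proof}

From now on we assume that the conclusion of Lemma~\ref{ranks} holds.

\begin{lemma}\label{memory}
The algorithm creates $O(M)$ jobs, edges, and notes in total.
\end{lemma}
\begin{proof}
There are at most $2n_0$ nodes, and hence at most $2n_0T=O(M)$ jobs and links, by (\ref{slack}). Operation \emph{reattach} creates no edges.

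Consider one \emph{shortcut}. Charge each walk to an interior node of largest rank. Let $\mu$ be this rank, or $0$ if the rank is negative. By Lemma~\ref{sizes} the node is charged for at most $h^2(Y_0(\mu)+2)^h\le z(\mu)^{13h}$ walks. The same quantity bounds its number of old ends. Since $z(\mu)^{14h}\le M/\nu(\mu)$, the total for one value of $\mu$ is at most $\nu(\mu)z(\mu)^{13h}\le M/\lg^5n$. There is one note per old or new end at a light node. Summing over $O(\lg n)$ values of $\mu$ and $O(\lg n)$ rounds gives the lemma.
\end{proof}

\subsection{The Number of Rounds}

We track the flow of information as follows. Initially each node \emph{knows} its own vertex. A note \emph{carries} the vertices known to the node that posts it. A node learns the vertices carried by the notes it reads. In a \emph{split}, the home learns the vertices known to each node that chose it. By induction, if $v$ knows $x$, then the history has a path from the first job of $x$ to the current job of $v$, or to its next job if none is in progress, once that job finishes.

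Fix two vertices $x$ and $x'$ in the same component. A \emph{connection} is a walk of zero or more edges in the current multigraph, with two \emph{anchors}. The first node of the walk either knows $x$ or holds a designated note that carries $x$. This knowledge or this note is the first anchor. The last node has an anchor for $x'$ in the same way.

Suppose an edge is slow in a job that has not yet done its \emph{reattach}. Its \emph{age} is the number of raises since that job started. Every other edge has age $0$. The \emph{weight} of an edge of level $\ell$ is $2^{\mathit{age}}h^{-\ell}$. The weight of a note of level $\ell$ is $0$ if its node is light and $h^{-\ell}$ otherwise. The weight of a connection is the total weight of its edges, counted with multiplicity, and of its designated notes.

\begin{lemma}\label{potential}
If there is a connection of weight $\Phi$ at the start of a round, there is one of weight at most $\Phi/2$ at the end.
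\end{lemma}
\begin{proof}
We follow the connection through the round.

\emph{Plan.} Drop deleted loops from the walk. Replace each other deleted edge by the surviving parallel edge. The survivor has level at least as high, and it has age $0$ by Lemma~\ref{stable}, since one of its nodes is starting a job. If a designated note is read, replace it by the knowledge of its node. The weight does not increase.

\emph{Reattach.} Suppose the walk uses a slow edge $e_i$ of a finishing job of class $j$ at $v$. Afterwards the edges $e_i,e_{\lceil(i-1)/b\rceil},\dots,e_1$ form a path from the far node of $e_i$ to $v$. Replace $e_i$ by this path. There are at most $R_j=b^{24p_j}$ slow edges, so the path has at most $24p_j+1\le25p_j$ edges. Each has age $0$, and each has level at least the level $\ell$ of $e_i$, since the slow edges are still in order. Just before, $e_i$ had weight $2^{p_j-1}h^{-\ell}\ge p_jh^{-\ell}$. So the weight of the connection grows by a factor of at most $25$.

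\emph{Split.} Each visit of the walk to a node $v$ joins two things, each of which is an end, a designated note, or knowledge. Knowledge is available afterwards at both $v$ and its home. So the visit needs repair only if it joins two items and exactly one of them moves. In that case insert the link. By Lemma~\ref{levels}(ii), the link weighs no more than the edge or note that moved. (A note that moves is not at a light node.) Each edge has two ends, so the weight grows by a factor of at most $3$.

\emph{Shortcut and raise.} Let $\Psi\le75\Phi$ be the weight before \emph{shortcut}. The designated notes are at non-light nodes by Lemma~\ref{sizes}. They are raised by Lemma~\ref{levels}(iii), so their weights drop by a factor of $h$.

Call an interior visit of the walk to a node $u$ \emph{tight} if both edges at this visit have level equal to the rank of $u$. Then $u$ is light by Lemma~\ref{levels}(iii). Cut the walk at the non-tight interior visits. In each resulting segment all edges have the same level $\ell$ and all interior nodes are light. Edges touching light nodes, and new edges, have age $0$ both before and after the \emph{raise}.

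If a segment has $r>h$ edges, use the shortcuts to replace it by $\lceil r/h\rceil\le2r/h$ edges of level $\ell$. Its weight is multiplied by at most $2/h$. Otherwise replace the segment by a single edge $f$ of level $\ell$, which is the segment itself if $r=1$. There are three cases.
\begin{enumerate}
\item Edge $f$ is raised. Its age grows by at most one, so its final weight is at most $2/h$ times the weight of the segment.
\item Edge $f$ is not raised, and it meets a node $u$ of rank $\ell$ at an interior visit. Then $u$ is light, so $f$ has weight $h^{-\ell}$. The visit is not tight, so the edge $e$ on its other side had level less than $\ell$ before the \emph{shortcut}. The weight of $f$ is at most $1/h$ times the old weight of $e$. Charge it to $e$.
\item Neither of the above holds. Then $f$ is the first or last edge, say the first, and the first node of the walk has rank $\ell$. This node is light. It had no notes, so it knows $x$. It posts a note of level $\ell$ at the other end of $f$. Drop $f$ from the walk and make this note the anchor. The note is either at a light node or is raised, so its final weight is at most $h^{-\ell-1}$.
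\end{enumerate}
Each occurrence of an old edge is charged at most twice in Case 2, so these charges total at most $2\Psi/h$. Everything else totals at most $2\Psi/h$. The final weight is at most $4\Psi/h\le300\Phi/h=\Phi/2$.
\end{proof}

\begin{lemma}\label{rounds}
There is a $T^*=O(\lg d+L+p_J)$ such that the labeling is correct if $T\ge T^*$.
\end{lemma}
\begin{proof}
Initially a shortest path from $x$ to $x'$ is a connection of weight at most $dh^{2p_J}$. A nonzero weight is at least $h^{-L}$. By Lemma~\ref{potential}, after $O(\lg d+L+p_J)$ rounds there is a connection of weight zero. It consists of one node, and if it has designated notes then this node is light. One round later the node knows both $x$ and $x'$.

A home of class $j+1$ has rank at least $-2p_J+10p_j$ and less than $L$. So every job lasts $O(L+p_J)$ rounds. Within $O(L+p_J)$ more rounds the node therefore finishes a job that is reachable from the first jobs of $x$ and $x'$. Apply Lemma~\ref{sound}.
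\end{proof}

\subsection{Implementation}\label{implementation}

\begin{lemma}\label{steps}
With high probability the algorithm can be executed in $O(T+\log_S n)$ steps with total memory $O(M)$.
\end{lemma}
\begin{proof}
We first broadcast one $\Theta(\lg n)$-wise independent hash function per round, to define the priorities. These occupy $O(\lg^2n)$ words, so this takes $O(\log_S n)$ steps. Such independence suffices for Lemma~\ref{ranks} \cite{SSS}. We take priorities of $\Theta(\lg n)$ bits, so that with high probability they are distinct in each round. In the name of a home we replace $w$ by its priority, which keeps names to $O(\lg n)$ bits. New items receive random names.

Each edge and note is a virtual process. For each of its items it stores the name, rank, class, and job schedule of the node, and the name of the parent. Thus \emph{raise} and changes of class need no communication. A round consists of a sufficiently large constant number of steps.

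\emph{Planning.} When a node starts a job of class $j$, each of its items submits a record of the current state of its edge or note, keyed by the job. There are at most $R_j$ such records by Lemma~\ref{sizes}. A constant number of sorts and prefix computations determine the deleted edges, the marked ends, the home, and the new parent for each slow edge. By Lemma~\ref{group} this takes $O(p_j)$ steps. (If $R_j$ exceeds the total number of records, we use that number instead.) So a plan of class $0$ is ready within the \emph{plan} operation, and a plan of class $j\ge1$ is ready within $p_j/2$ rounds. Plans of different classes are computed concurrently. Each item contributes to one plan at a time.

The delay does not change the outcome. If both nodes of an edge start jobs in the same round, they make the same decision about deleting it. If only one does, its job finishes before the other node starts a new job, and no later than the other node finishes one. A node acts on its edges only in a round in which it finishes a job, and by then all relevant deletions are known. The new parents of slow edges remain valid by Lemma~\ref{stable}.

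\emph{Marks.} Items created during a job of their node must learn by the \emph{split} whether they are marked and, if so, what the home is. The items present at the start of the job learn this from the plan. We keep deleted ends until the job finishes, so that they can pass it on. In a \emph{wave}, each uninformed item with an informed parent copies the answer. An end acquires at most $\gamma T$ children, so a wave takes $O(1)$ steps by Lemma~\ref{group}. We do six waves in each round, between \emph{reattach} and \emph{split}.

A round adds at most three generations of descendants. When a plan of class $j\ge1$ is ready, each item is within $3p_j/2$ generations of an informed ancestor. In each of the remaining $p_j/2$ rounds the largest such distance falls by three, until it is zero after the waves. So all items are informed in time. In a job of class $0$ no items are created at the node before the \emph{split}. Now \emph{reattach} and \emph{split} require only that each item update itself and that each job create at most one link.

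\emph{Shortcutting.} We generate the walks by extending them one edge at a time. To extend a walk that ends at a light node of degree $D$, make $D$ copies of it with a $\kappa$-ary tree, and group the $i$-th copy with the $i$-th end of that node. All groups have size $S^{O(1)}$, so this takes $O(1)$ steps. Each new edge posts its own notes, as does each old edge.

\emph{Labeling.} We store each arc of the history as a record. A job of class $j$ has $O(R_j)$ incident arcs, and each arc leads to a job that starts after its tail finishes. To compute the values, replay the $T$ rounds. During its own rounds, each job takes the minimum over its incoming arcs and writes it on its outgoing arcs, using Lemma~\ref{group}. To compute the labels, do the same with time and the arcs reversed.

By Lemma~\ref{memory}, all of this uses $O(M)$ memory. Lemma~\ref{virtual} completes the proof.
\end{proof}

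\subsection{Linear Total Memory}\label{reduce}

It remains to remove assumption (\ref{slack}). Behnezhad et al.\ \cite{BDELM} meet a similar assumption by $O(\lg\lg n)$ iterations of contraction. We do the same, using Reif's coin flipping \cite{Reif}, but we must keep each iteration to $O(1)$ steps.

\begin{lemma}\label{shrink}
Let $c$ be a constant. With high probability, in $O(\log_S n+\lg\lg n)$ steps we can reduce the problem to one on a multigraph with at most $M/\lg^cn$ vertices, at most $m$ edges, and components of diameter at most $d$.
\end{lemma}
\begin{proof}
Label the isolated vertices. By sorting, build a graph $H$ with one vertex for each end of an input edge. Join the two ends of each edge, and join the ends at each input vertex in a path. Then $H$ has at most $2M$ vertices and maximum degree three.

Let $q=3\lceil\lg^cn\rceil$. We partition $H$ into connected clusters, initially singletons. A cluster is \emph{large} if it has at least $q$ vertices. It is \emph{open} if it is not large and some edge leaves it. Each vertex stores the name of its cluster and whether the cluster is large.

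In one iteration, each open cluster selects an edge leaving it and flips a coin. Suppose it flips tails, and the cluster across the selected edge is large or flips heads. Then it joins that cluster, by copying its name and status. Clusters that flipped heads then recount their vertices. Large clusters do nothing. All groups involved have $O(q^2)$ records, so an iteration takes $O(1)$ steps by Lemma~\ref{group}.

Each open cluster joins another with probability at least $1/4$, and one coin affects at most $3q+1$ of these events. By the bounded differences inequality \cite{McD}, as long as there are at least $M/q$ open clusters, with high probability at least an eighth of them disappear in an iteration. After $O(\lg q)$ iterations there are at most $M/q$ open clusters and at most $2M/q$ large ones.

Every other cluster is an entire component, which we label by sorting. Assign each remaining input vertex to the cluster containing its first end. Merge the vertices assigned to the same cluster, and name the result after the smallest of them. This merges only vertices in the same component and does not increase distances. At most $3M/q$ vertices remain. Their labels can be passed back to the input vertices by sorting.
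\end{proof}

\begin{theorem}\label{main}
Let $S\ge\lg^3n$. In the MPC model with $O(S)$ words per process and total memory $O(M)$, where $M\ge m+2n$, the connected components can be found with high probability in
\[
O(\lg d+\log_S n+\lg\log_{M/n}n)
\]
steps. The algorithm need not know $d$.
\end{theorem}
\begin{proof}
If (\ref{slack}) fails with $n_0=n$, apply Lemma~\ref{shrink} with $c=5/\epsilon+1$. In this case $M/n$ is polylogarithmic, so $\lg\lg n=O(\lg\log_{M/n}n)$.

Run the algorithm with $T=p_J+\lceil\log_S n\rceil$. By sorting, test whether the two ends of each edge of the graph it was given have the same label. If not, double $T$ and start again. By Lemma~\ref{sound} a labeling that passes the test is correct. By Lemma~\ref{rounds} the test succeeds once $T\ge T^*$, and $T^*=O(\lg n)$. By Lemma~\ref{steps} all the runs together take $O(T^*+\log_S n)$ steps. The theorem follows from (\ref{Lbound}).
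\end{proof}

\begin{corollary}\label{tight}
Let $\lg^3n\le S\le\sqrt n$ and $d\ge3$. Suppose that $S\le n^{1/\lg\lg n}$, or that $M\ge nS^\delta$ for some constant $\delta>0$. Then $O(\lg d+\log_S n)$ steps suffice. This is optimal if $\lg d=O(\log_S n)$. It is optimal for all $d$ if the one-versus-two-cycles conjecture holds.
\end{corollary}
\begin{proof}
Under either hypothesis $\lg\log_{M/n}n=O(\log_S n)$. Combine Theorem~\ref{main} with Theorem~\ref{lower} and the conditional bound of \cite{BDELM,CC}.
\end{proof}

\section{Related Work}\label{related}

Our algorithm draws on two lines of work. One avoids contention but does not use the diameter. The other uses the diameter but assumes that contention is cheap.

The first line concerns the PRAM with exclusive reads and writes. There the obstacle is that cleaning up the edge list of a contracted vertex takes time logarithmic in its length. Johnson and Metaxas \cite{JM} reached $O(\lg^{3/2}n)$ steps and Chong and Lam \cite{CL} reached $O(\lg n\lg\lg n)$, by cleaning short lists often and long lists rarely. Chong, Han, and Lam \cite{CHL} reached $O(\lg n)$ deterministically by running such computations as concurrent threads. Halperin and Zwick \cite{HZ} had earlier obtained $O(\lg n)$ steps and linear work using randomization. Our classes, with their geometrically increasing periods, descend from the scheduling ideas of \cite{JM,CL,CHL}. Those algorithms guarantee only that components grow by a constant factor per step. To obtain $\log_S n$ we need growth by a power of $S$. On a long path such growth is unavailable, so we must interleave it with distance halving.

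The second line began with Andoni et al.\ \cite{ASSWZ}, who took $O(\lg d\,\lg\log_{m/n}n)$ steps for $S=n^{\Omega(1)}$. From them we take the sampling of leaders among many neighbors and the doubly exponential growth of memory budgets, which appears here as the function $z$. Behnezhad et al.\ \cite{BDELM} turned their product into a sum by giving vertices individual levels. They analyzed the result with a potential on a path that decreases when the path is shortcut or its levels rise. Lemma~\ref{potential} is an argument of the same kind. Liu, Tarjan, and Zhong \cite{LTZ} transferred the bound to a PRAM with concurrent reads and writes. Coy and Czumaj \cite{CC} and Fischer, Giliberti, and Grunau \cite{FGG} made it deterministic in the MPC model. Balliu et al.\ \cite{BLMOU} obtained $O(\lg d)$ steps for forests. These algorithms, like those of Liu and Tarjan \cite{LT}, let all the edges of a vertex read or write its state in each iteration. With bounded contention, this is what costs a factor of $\log_S n$.

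Three features let us combine the two lines. Levels belong to edges and rise at a bounded rate, so a slow node can plan ahead. A job samples leaders only among nodes no slower than itself, so the size of a home is known in advance. The remaining neighbors are arranged in a tree, so a fast job cannot make a slow node grow too quickly.

Bounded contention is also the subject of work on node-capacitated and overlay networks. Augustine et al.\ \cite{AGG} introduced a clique in which each node handles $O(\lg n)$ messages per step, and noted that broadcasting in it takes $\Omega(\lg n/\lg\lg n)$ steps. G\"otte et al.\ \cite{GHSW} find connected components in $O(\lg n)$ steps in a hybrid network model. Roughgarden, Vassilvitskii, and Wang \cite{RVW} proved general $\Omega(\log_S n)$ lower bounds for the MPC model. They also showed that substantially better ones would separate complexity classes, which suggests that the conditional part of Corollary~\ref{tight} will be hard to make unconditional.

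\section{Remarks}\label{remarks}

For every $S$ from $\lg^3n$ to $n^{1/\lg\lg n}$ we have determined the number of steps needed to find connected components with linear total memory. The only assumption is the one-versus-two-cycles conjecture, and it is needed only when $\lg d$ is the dominant term. In this range the $\lg\lg n$ term of earlier bounds is absorbed by the unavoidable cost of a broadcast. For $S=n^\delta$ our bound is $O(\lg d+\lg\lg n+1/\delta)$, with a constant that does not depend on $\delta$.

We have not obtained $O(\lg d)$ steps with linear total memory when $S$ is a fixed power of $n$. For constant $\delta$ our bound is asymptotically that of Behnezhad et al. Nor have we settled another question recalled by Liu and Tarjan, whether a deterministic exclusive-access PRAM algorithm can take $O(\lg n)$ steps and linear work.

Our algorithm is randomized. The known derandomizations \cite{CC,FGG} aggregate information globally in each iteration, which we cannot afford, so a deterministic version seems to need a new idea. The algorithm also addresses processes by hashing. It would be good to have a version in which a process contacts only processes it has heard of, since the $\Omega(\lg d)$ bound of Liu and Tarjan would then make it optimal without any conjecture. Other open problems are to handle $S<\lg^3n$ and to construct a spanning forest within the same bound.

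Finally, our constants are very large, and we have made no attempt to reduce them. We do not know whether an algorithm as simple as those of Liu and Tarjan can achieve the same bound.

\end{document}
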